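\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}
\def\qed{\hfill$\Box$\medskip}

\title{Hypergraph Tur\'an theorems via a junta theorem for lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be any $r$-graph with a bounded number of edges, in which a positive proportion of the vertices of each edge have degree one. We show that every weighted $F$-free $r$-graph is close to an $F$-free junta. It follows that the Tur\'an density of the extension of $F$ is given, up to an error that vanishes as $r\to\infty$, by a computable optimisation problem depending only on how the edges of $F$ overlap. When the edges have no common vertex but all except one have a large common intersection, we find the exact Tur\'an number of the extension and the extremal examples, for large $r$ and $n$. The case of two edges is the Hefetz--Keevash conjecture for large $r$.
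\end{abstract}

\section{Introduction}

For an $r$-graph $F$, let $\ex(n,F)$ denote the largest number of edges in an $r$-graph on $n$ vertices with no copy of $F$, and let $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nr$ be its \emph{Tur\'an density}. When $r\ge3$ there is no counterpart of the Erd\H{o}s--Stone theorem, and most known densities were found one hypergraph at a time (see the survey \cite{K}). Many of them concern extensions. The \emph{extension} $\Ext(F)$ is obtained from $F$ by adding, for each pair of vertices not lying in a common edge, an edge consisting of that pair and $r-2$ new vertices. Results on extensions for which a blow-up of a complete $r$-graph is extremal were obtained in \cite{Si,Mu,BIJ,NY}. Hefetz and Keevash \cite{HK} found the Tur\'an number of the extension of two disjoint triples, and conjectured that for two disjoint $r$-sets with $r\ge4$ the extremal examples are blow-ups of stars. This was proved by Bene Watts, Norin and Yepremyan \cite{WNY}. Larger matchings of triples were treated by Jiang, Peng and Wu \cite{JPW}.

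In this paper we treat all patterns of intersection at once, when the uniformity is large. We say that an $r$-graph is \emph{$\alpha$-loose} if each of its edges contains at least $\alpha r$ vertices of degree one. Let $S(A,B)$ be the $r$-graph whose edges are all $r$-sets with one vertex in $A$ and $r-1$ in $B$, and let $s^r(n)$ be the largest size of such an $r$-graph on $n$ vertices. Our exact result is the following.

\begin{theorem}\label{th:exact}
For every $m\ge2$ and $\alpha>0$ there are $\kappa$ and $r_0$ with the following property. Let $r\ge r_0$ and let $F$ be an $\alpha$-loose $r$-graph with $m$ edges. Suppose that no vertex lies in all edges of $F$, but that some $m-1$ edges have at least $\kappa$ common vertices. Then $\ex(n,\Ext(F))=s^r(n)$ for sufficiently large $n$, and every extremal $r$-graph has the form $S(A,B)$.
\end{theorem}

No other restriction is placed on the intersections of the edges, which may have size linear in $r$. The case $m=2$ is the theorem of \cite{WNY} for large $r$, which our proof does not use.

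Theorem \ref{th:exact} comes from the stability method and a general theorem on lagrangians. A \emph{weighting} of a finite set is a probability distribution on it. For a $k$-graph $G$ with a weighting $x$ of its vertices, put
\[d_x(G)=k!\sum_{e\in G}\prod_{v\in e}x_v .\]
This is the probability that $k$ independent samples from $x$ are distinct and form an edge. The \emph{lagrangian} of $G$ is $\max_x d_x(G)/k!$. For a family $\mc F$ of $r$-graphs, the \emph{lagrangian density} $\pi_\lambda(\mc F)$ is the supremum of $d_x(G)$ over all $\mc F$-free $G$ and all $x$. It is well known that this equals the Tur\'an density of the family of extensions (see Lemma \ref{lem:ext}). Hefetz and Keevash \cite{HK} proposed the general problem of maximising the lagrangian over $r$-graphs with a given property. Our second theorem gives an asymptotic solution for every property defined by forbidding loose $r$-graphs with a bounded number of edges.

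To state it, given sets $A_1,\dots,A_m$ and $\es\ne S\sub[m]$, let $n_S(A_1,\dots,A_m)$ count the points that lie in $A_j$ for exactly those $j$ in $S$. If $F$ has edges $e_1,\dots,e_m$, write $n_S(F)=n_S(e_1,\dots,e_m)$. We say that $(A_1,\dots,A_m)$ \emph{fits} $F$ if
\[n_S(A_1,\dots,A_m)\le n_S(F)\qquad\text{whenever }|S|\ge2 .\]
A family $\mc G$ of subsets of a finite set $J$ \emph{avoids} $\mc F$ if no sequence of members of $\mc G$, with repetition allowed, fits a member of $\mc F$. For $z\in[0,\infty)^J$ write $z(J)=\sum_{v\in J}z_v$ and
\[\Phi_{\mc G}(z)=e^{-z(J)}\sum_{A\in\mc G}\prod_{v\in A}z_v .\]
This is the probability that independent Poisson variables with means $z_v$ form the indicator vector of a member of $\mc G$. Let $\Lambda(\mc F)$ be the supremum of $\Phi_{\mc G}(z)$ over all $J$, all $z$, and all $\mc G$ that avoid $\mc F$.

\begin{theorem}\label{th:main}
For every $m\ge2$ and $\alpha,\eps>0$ there is $r_0$ such that if $r\ge r_0$ and $\mc F$ is a family of $\alpha$-loose $r$-graphs, each with between $2$ and $m$ edges, then
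\[|\pi_\lambda(\mc F)-\Lambda(\mc F)|\le\eps .\]
\end{theorem}

The number $\Lambda(\mc F)$ depends only on the overlaps between edges, and it can be computed to any accuracy by a finite search whose size is independent of $r$ (Lemma \ref{lem:bounded}). We also describe the structure of all weighted $\mc F$-free $r$-graphs (Theorem \ref{th:junta}). Here are three consequences that need no computation.

\begin{corollary}\label{cor:main}
Fix $m\ge2$ and $\alpha>0$, and let $F=F_r$ and $F'=F'_r$ be $\alpha$-loose $r$-graphs with $m$ edges. The following hold as $r\to\infty$.
\begin{enumerate}[(i)]
\item If $n_S(F)\ge n_S(F')$ whenever $|S|\ge2$, then $\pi(\Ext(F))\le\pi(\Ext(F'))+o(1)$. In particular, the density is asymptotically largest when the edges are pairwise disjoint.
\item $\pi(\Ext(F))\to0$ if and only if $n_{[m]}(F)\to\infty$.
\item If $n_{[m]}(F)=0$, and $n_S(F)\to\infty$ and $n_{[m]\sm S}(F)\to\infty$ for some $\es\ne S\subsetneq[m]$, then $\pi(\Ext(F))\to1/e$.
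\end{enumerate}
\end{corollary}

We should say what these results do not achieve. They require $r$ to be very large, we do not evaluate $\Lambda$ in closed form in general, and they fail without looseness (see Section \ref{sec:remarks}). In particular, they say nothing about Tur\'an's problem for complete hypergraphs.

Approximation by juntas was introduced for intersecting families by Dinur and Friedgut \cite{DF}, and developed into a general method by Keller and Lifshitz \cite{KL}. Theorem \ref{th:junta} is modelled on their results. Those concern the counting measure on $\binom{[n]}r$, and in \cite{KL} the forbidden edges overlap in a bounded number of vertices; we need arbitrary weightings, and we allow linear overlaps. Our embedding argument fixes one vertex at a time while tracking a product of densities, an idea that goes back to Frankl and R\"odl \cite{FR}. Entropy was applied to lagrangians in a different way by Chao and Yu \cite{CY}.

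Our notation is as follows. We identify a hypergraph with its edge set, and forbidden hypergraphs have no isolated vertices. The \emph{link} of a vertex $v$ in $H$ is $H(v)=\{e\sm\{v\}:v\in e\in H\}$, and $H-U$ consists of the edges disjoint from $U$. A pair of vertices is \emph{covered} if some edge contains it. A family is \emph{intersecting} if any two members, not necessarily distinct, have a common point. Samples are always independent, logarithms are natural, and $0<\alpha\le1$. We write
\[M=(1-1/r)^{r-1},\]
and note that $M>1/e$ and that $M$ is the maximum of $ry(1-y)^{r-1}$ on $[0,1]$, attained only at $y=1/r$.

Section \ref{sec:prelim} collects some estimates for weighted hypergraphs. In Section \ref{sec:lag} we prove the junta theorem and Theorem \ref{th:main}, and find the exact lagrangian density of the $r$-graphs in Theorem \ref{th:exact}. In Section \ref{sec:turan} we prove a stability theorem and deduce Theorem \ref{th:exact}. We end with some examples and open problems.

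\section{Properties of weighted hypergraphs}\label{sec:prelim}

Throughout this section $\nu$ is a weighting of a finite set $V$. We begin by estimating the chance of a repeated sample.

\begin{lemma}\label{lem:collision}
Let $r\ge6$, $k\in\{r-1,r\}$ and $s=r^2\sum_v\nu_v^2$. Then $k$ samples from $\nu$ are distinct with probability at most $20/\sqrt s$, and fail to be distinct with probability at least $\min(s,1)/21$.
\end{lemma}

\begin{proof}
Let $N$ count the pairs of equal samples. Then $\E N\ge s/4$ and $\mathrm{Var}\,N\le\E N+r^3\sum_v\nu_v^3\le\E N+s^{3/2}$. Hence $\rho:=\mathrm{Var}\,N/(\E N)^2\le4/s+16/\sqrt s$. Both statements follow from the second moment bounds $\Pr(N=0)\le\rho$ and $\Pr(N>0)\ge1/(1+\rho)$.
\end{proof}

Now let $H$ be a $k$-graph on $V$ with $d=d_\nu(H)>0$. We define the \emph{bias} of $H$ to be the function $a(v)=d_\nu(H(v))/d$. Conditional on $k$ samples forming an edge, the first sample is $v$ with probability $\nu_va(v)$. Therefore
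\begin{equation}\label{eq:bias}
\sum_v\nu_va(v)=1,\qquad 0\le a(v)\le1/d,\qquad d_\nu(H-v)=d\,\big(1-k\nu_va(v)\big).
\end{equation}
The next lemma is a standard consequence of Han's entropy inequality; we include the proof.

\begin{lemma}\label{lem:entropy}
With $H$, $d$ and $a$ as above:
\begin{enumerate}[(i)]
\item for $0\le t\le k$, the probability that $t$ samples are distinct and lie in a common edge is at least $d^{t/k}$;
\item $\sum_v\nu_v(\sqrt{a(v)}-1)^2\le k^{-1}\log(1/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be samples conditioned to form an edge, and let $D_t$ be the relative entropy of $(X_1,\dots,X_t)$ with respect to $\nu^t$. By the chain rule, $D_{t+1}-D_t$ is the expected relative entropy of $X_{t+1}$ given $X_1,\dots,X_t$. By convexity, forgetting $X_1$ cannot increase this, and by symmetry the result is $D_t-D_{t-1}$. Thus $D_t$ is convex in $t$. As $D_0=0$ and $D_k=\log(1/d)$, we have $D_t\le(t/k)\log(1/d)$.

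A distribution supported on a set of $\nu^t$-measure $p$ has relative entropy at least $\log(1/p)$, which gives (i). For (ii), use $D_1=\sum_v\nu_v(a(v)\log a(v)-a(v)+1)$ and the inequality $a\log a-a+1\ge(\sqrt a-1)^2$.
\end{proof}

Next we show that if all weights are small, then conditioning on a dense hypergraph does not make repeated vertices much more likely. It is important that the resulting bound does not depend on $d$.

\begin{lemma}\label{lem:square}
Suppose that $k\ge\alpha r$, that $r^2\sum_v\nu_v^2\le K$, and that $r\nu_v\le\alpha d$ for all $v$. Then $\sum_v\nu_v^2a(v)^2\le2(K+1)/r^2$.
\end{lemma}

\begin{proof}
Write $\sigma^2=\sum_v\nu_v(a(v)-1)^2$. Take unconditioned samples $X_1,\dots,X_k$, and let $I$ indicate that they form an edge. The variables $a(X_i)-1$ are independent, with mean zero and variance $\sigma^2$, so Cauchy--Schwarz gives
\[kd\sigma^2=\E\Big[I\sum_i(a(X_i)-1)\Big]\le\sqrt{dk\sigma^2}.\]
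Hence $\sigma^2\le1/(kd)$ and $\sum_v\nu_v^2(a(v)-1)^2\le1/r^2$. Now use $a^2\le2+2(a-1)^2$.
\end{proof}

Finally, we need a reverse form of the AM--GM inequality.

\begin{lemma}\label{lem:amgm}
If $a_1,\dots,a_s\ge0$, then $(\prod_ja_j)^{1/s}\ge s^{-1}\sum_ja_j-18\sum_j(\sqrt{a_j}-1)^2$.
\end{lemma}

\begin{proof}
It is enough to bound the difference of the two means by $9(\sqrt{\max a_j}-\sqrt{\min a_j})^2$. This statement is homogeneous, so assume that $\max a_j=1$ and $\min a_j=t^2$. If $t\le1/2$, the difference is at most $1\le4(1-t)^2$. Otherwise, the geometric mean is at least $1+s^{-1}\sum_j\log a_j$, and
\[\log a_j\ge a_j-1-(1-a_j)^2/a_j\ge a_j-1-9(1-t)^2 .\]
\end{proof}

\section{Lagrangians of $\mc F$-free $r$-graphs}\label{sec:lag}

The main step of the proof is the following embedding lemma. It says that when no vertex is heavy, dense hypergraphs contain every loose pattern of intersections.

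\begin{lemma}\label{lem:embed}
For every $m\ge2$ and $\alpha,\delta,K>0$ there are $\eta>0$ and $r_0$ such that the following holds for $r\ge r_0$. Let $\nu$ be a weighting of $V$ with $r\nu_v\le\eta$ for all $v$ and $r^2\sum_v\nu_v^2\le K$. Let $n_S$, for $\es\ne S\sub[m]$, be non-negative integers with $n_{\{j\}}\ge\alpha r$ and $r_j:=\sum_{S\ni j}n_S\le r$ for all $j$. If each $H_j$ is an $r_j$-graph on $V$ with $d_\nu(H_j)\ge\delta$, then there are $f_j\in H_j$ with $n_S(f_1,\dots,f_m)=n_S$ for all $S$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$. Put
\[C=18/\alpha+2m(K+1),\qquad\Psi_0=(m\log(1/\delta)+1)e^{2m^2C},\qquad\delta_1=e^{-\Psi_0},\]
and $\delta_{i+1}=\delta_i\exp(-4m(K+1)/\delta_i)$ for $1\le i<m$. We take $\eta=\alpha\delta_m/2$ and $r_0=2C\Psi_0$. Then Lemma \ref{lem:square} applies to every hypergraph of uniformity at least $\alpha r$ and density at least $\delta_m$.

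In the first stage we choose, one at a time, $n_S$ vertices for each $S$ with $|S|\ge2$. After choosing $v$ for $S$, we replace $H_j$ by $H_j(v)$ if $j\in S$, and by $H_j-v$ if $j\notin S$. Thus the current hypergraphs contain no vertex chosen so far, and their uniformities $k_j$ lie between $\alpha r$ and $r$. We track the quantity
\[\Psi=\sum_{j=1}^m\log(1/d_\nu(H_j)).\]
We claim that, as long as $\Psi+1\le\Psi_0$, the next vertex can be chosen so that $\Psi+1$ grows by a factor of at most $1+2mC/r$. As there are at most $mr$ steps, this will show that $\Psi+1\le\Psi_0$ throughout.

Suppose that we are choosing a vertex for $S$, and let $s=|S|$. Let $a_j$ be the bias of $H_j$, and write $q_j(v)=k_j\nu_va_j(v)\in[0,1]$. By (\ref{eq:bias}), choosing $v$ multiplies the product of the $m$ densities by
\[R(v)=\prod_{j\in S}a_j(v)\prod_{j\notin S}(1-q_j(v)).\]
With $g=\prod_{j\in S}a_j^{1/s}$ we have $R^{1/s}\ge g-\sum_{j\notin S}gq_j$. Let $v$ be a sample from $\nu$. Lemmas \ref{lem:amgm} and \ref{lem:entropy}(ii) give $\E g\ge1-18\Psi/(\alpha r)$. The AM--GM inequality, Cauchy--Schwarz and Lemma \ref{lem:square} give
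\[\E[gq_j]\le\frac rs\sum_{i\in S}\sum_v\nu_v^2a_i(v)a_j(v)\le\frac{2(K+1)}r .\]
Hence $\E R^{1/s}\ge1-\tau$, where $\tau=C(\Psi+1)/r\le1/2$. So some $v$ has $R(v)\ge(1-\tau)^m\ge e^{-2m\tau}$. This vertex is new, since $R(v)>0$ implies that it lies in an edge of a current hypergraph. Choosing it increases $\Psi$ by at most $2m\tau$, which proves the claim.

At the end of the first stage each $H_j$ is $n_{\{j\}}$-uniform and has density at least $\delta_1$. In the second stage we find pairwise disjoint edges, one from each $H_j$; together with the vertices already chosen, these give the required $f_j$. Suppose that $H_i,\dots,H_m$ have density at least $\delta_i$, where $i<m$. It suffices to find $f\in H_i$ with $d_\nu(H_j-f)\ge\delta_{i+1}$ for all $j>i$, as we may then replace each such $H_j$ by $H_j-f$ and continue.

Take samples $X_1,\dots,X_{k_i}$. Fix $j>i$ and delete these vertices from $H_j$ in turn, stopping if its density falls below $\delta_{i+1}$. At each step, let $a$ be the current bias and $q(v)=k_j\nu_va(v)$. Then $q(v)\le\eta/\delta_{i+1}\le1/2$, so deleting $v$ lowers the logarithm of the density by at most $2q(v)$. Given the past, the expected decrease is at most
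\[2r\sum_v\nu_v^2a(v)\le4(K+1)/r,\]
by Cauchy--Schwarz and Lemma \ref{lem:square}. The expected total decrease is therefore at most $4(K+1)$. By Markov's inequality, the density falls below $\delta_{i+1}$ with probability at most $4(K+1)/\log(\delta_i/\delta_{i+1})=\delta_i/m$. There are fewer than $m$ values of $j$, and the samples form an edge of $H_i$ with probability at least $\delta_i$, so a suitable $f$ exists.
\end{proof}

We can now prove the junta theorem. For an $r$-graph $G$ and a family $\mc G$ of subsets of $J\sub V(G)$, write $G_{\mc G}=\{e\in G:e\cap J\in\mc G\}$.

\begin{theorem}\label{th:junta}
For every $m\ge2$ and $\alpha,\eps>0$ there are $T$ and $r_0$ such that the following holds for $r\ge r_0$. Let $\mc F$ be as in Theorem \ref{th:main}, and let $G$ be an $\mc F$-free $r$-graph with a weighting $x$. Put $z_v=rx_v$. Then there are $J\sub V(G)$ with $|J|\le T$ and $z(J)\le T$, and a family $\mc G$ on $J$ avoiding $\mc F$, such that
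\[d_x(G\sm G_{\mc G})\le\eps\qquad\text{and}\qquad d_x(G_{\mc G'})\le\Phi_{\mc G'}(z)+\eps\quad\text{for every }\mc G'\sub\mc G .\]
\end{theorem}

\begin{proof}
If $d_x(G)\le\eps$ we take $J$ and $\mc G$ to be empty. Otherwise, Lemma \ref{lem:collision} gives $\sum_vz_v^2\le K:=400/\eps^2$. Let $\eta\le1$ be small enough for Lemma \ref{lem:embed} to hold with the parameters $(m',\alpha/2,\eps,4K)$ for all $2\le m'\le m$. Put $J=\{v:z_v>\eta/2\}$. Then $|J|$ and $z(J)$ are at most $T:=4K/\eta^2$. For large $r$ we have $x(J)\le1/2$, so the weighting $\nu$ obtained by conditioning $x$ on $V(G)\sm J$ satisfies $r\nu_v\le\eta$ and $r^2\sum_v\nu_v^2\le4K$.

For $A\sub J$ let $H_A=\{e\sm J:e\in G,\ e\cap J=A\}$, and define $\mc G=\{A:d_\nu(H_A)\ge\eps\}$. The edges of $G$ that meet $J$ in $A$ contribute $P_Ad_\nu(H_A)$ to $d_x(G)$, where
\begin{equation}\label{eq:PA}
P_A=r(r-1)\cdots(r-|A|+1)\,(1-x(J))^{r-|A|}\prod_{v\in A}x_v .
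\end{equation}
The $P_A$ are the probabilities of disjoint events, which gives the first inequality. Also $P_A\le e^{T^2/r}e^{-z(J)}\prod_{v\in A}z_v$ and $\Phi_{\mc G'}(z)\le1$, which gives the second for large $r$.

It remains to show that $\mc G$ avoids $\mc F$. Suppose that $A_1,\dots,A_{m'}\in\mc G$ fit some $F\in\mc F$, and put $n_S=n_S(F)-n_S(A_1,\dots,A_{m'})$. These numbers are non-negative, $n_{\{j\}}\ge\alpha r-T\ge\alpha r/2$, and $\sum_{S\ni j}n_S=r-|A_j|$. By Lemma \ref{lem:embed} there are $f_j\in H_{A_j}$ with $n_S(f_1,\dots,f_{m'})=n_S$ for all $S$. The edges $A_j\cup f_j$ of $G$ then have the same numbers $n_S$ as $F$. So they form a copy of $F$, which is a contradiction.
\end{proof}

Conversely, every family avoiding $\mc F$ yields an $\mc F$-free construction. Neither of the next two lemmas needs looseness.

\begin{lemma}\label{lem:construct}
Let $\mc F$ be a family of $r$-graphs, and let $\mc G$ be a family on $J$ avoiding $\mc F$. If $|J|,z(J)\le T$ and $r>2T^2+T$, then $\pi_\lambda(\mc F)\ge\Phi_{\mc G}(z)-2T^2/r$.
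\end{lemma}

\begin{proof}
Let $B$ be a large set disjoint from $J$, and let $G$ consist of all $r$-subsets $e$ of $J\cup B$ with $e\cap J\in\mc G$. The edges of any copy of $F\in\mc F$ would meet $J$ in sets that fit $F$, so $G$ is $\mc F$-free. Give weight $z_v/r$ to each $v\in J$ and spread the remaining weight evenly on $B$. As $|B|\to\infty$, the density tends to $\sum_{A\in\mc G}P_A$, with $P_A$ as in (\ref{eq:PA}). Since $(1-t/r)^r\ge(1-t^2/r)e^{-t}$ for $0\le t\le r$, this sum is at least $(1-T^2/r)^2\Phi_{\mc G}(z)$.
\end{proof}

To obtain a lower bound that is uniform in $\mc F$, we show that $\Lambda$ is nearly attained on a bounded ground set.

\begin{lemma}\label{lem:bounded}
For every $m\ge2$ and $\eps>0$ there is $T$ with the following property. For every $r$ and every family $\mc F$ of $r$-graphs with between $2$ and $m$ edges, there are $J$, $z$ and a family $\mc G$ on $J$ avoiding $\mc F$, with $|J|,z(J)\le T$ and $\Phi_{\mc G}(z)\ge\Lambda(\mc F)-\eps$.
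\end{lemma}

\begin{proof}
For $r'\ge2r$, form $\mc F'$ by adding $r'-r$ new vertices of degree one to every edge of every member of $\mc F$. Its members are $\frac12$-loose, and a family avoids $\mc F'$ if and only if it avoids $\mc F$. If $r'$ is large enough, Lemma \ref{lem:construct} provides an $\mc F'$-free $G$ with $d_x(G)\ge\Lambda(\mc F)-\eps/2$ for some $x$. Apply Theorem \ref{th:junta} to $G$ with the parameters $(m,\frac12,\eps/4)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:main}}\
We may replace $\eps$ by $\eps/2$. Theorem \ref{th:junta} gives $\pi_\lambda(\mc F)\le\Lambda(\mc F)+2\eps$ for large $r$. Lemmas \ref{lem:bounded} and \ref{lem:construct} give $\pi_\lambda(\mc F)\ge\Lambda(\mc F)-\eps-2T^2/r$, where $T$ depends only on $m$ and $\eps$. \qed

Next we bound $\Phi$ for intersecting families. We use the biased Erd\H{o}s--Ko--Rado theorem (see \cite{Fri}): if each point is chosen independently with probability $p\le1/2$, then the chosen set belongs to a given intersecting family with probability at most $p$.

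\begin{lemma}\label{lem:int}
Let $\mc G$ be an intersecting family on $J\ne\es$. Put $y_v=\min(z_v,1)$, and let $u\in J$ maximise $y_u$. Then
\[\Phi_{\mc G}(z)\le y_ue^{-y_u}\prod_{v\ne u}(1+y_v)e^{-y_v}\le\min(y_u,1/e).\]
\end{lemma}

\begin{proof}
As a function of $z_v$ alone, $\Phi_{\mc G}$ has the form $(b+cz_v)e^{-z_v}$ with $b,c\ge0$, which is non-increasing for $z_v\ge1$. Hence
\[\Phi_{\mc G}(z)\le\Phi_{\mc G}(y)=\mu(\mc G)\prod_v(1+y_v)e^{-y_v},\]
where $\mu$ chooses each $v$ independently with probability $p_v=y_v/(1+y_v)$. We may close $\mc G$ upwards and then raise every $p_v$ to $p_u\le1/2$ without decreasing $\mu(\mc G)$. Thus $\mu(\mc G)\le p_u$.
\end{proof}

We conclude this section with an exact result. We label the edges of the $r$-graph $F$ of Theorem \ref{th:exact} so that $n_{[m-1]}(F)\ge\kappa$, and fix a vertex $u_0$ that lies in $e_1,\dots,e_{m-1}$. Note that $u_0\notin e_m$.

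\begin{theorem}\label{th:star}
For suitable $\kappa$ and $r_0$, let $F$ be as in Theorem \ref{th:exact}. If $G$ is $F$-free and $d_x(G)\ge1/e$, then $G$ has a vertex $u$ such that
\[d_x(G)\le M-d_x(G-u).\]
Consequently $\pi_\lambda(F)=M$.
\end{theorem}

\begin{proof}
Let $\eps$ be small in terms of $m$ and $\alpha$. Apply Theorem \ref{th:junta}, and take $\kappa\ge T$. We first find the vertex $u$. The family $\mc G$ is intersecting, since if $A,B\in\mc G$ were disjoint then $(A,\dots,A,B)$ would fit $F$. Also $\Phi_{\mc G}(z)\ge1/e-2\eps$. Let $u$ and $y$ be as in Lemma \ref{lem:int}. As $(1+t)e^{-t}\le1-t^2/(2e)$ for $0\le t\le1$, that lemma gives $y_v\le6\sqrt\eps$ for all $v\in J\sm\{u\}$. Applying it again to $\mc G'=\{A\in\mc G:u\notin A\}$, on the ground set $J\sm\{u\}$, gives $\Phi_{\mc G'}(z)\le6\sqrt\eps$. Therefore
\[d_x(G-u)\le8\sqrt\eps\qquad\text{and}\qquad z_ue^{-z_u}\ge\Phi_{\mc G}(z)-\Phi_{\mc G'}(z)\ge1/e-8\sqrt\eps .\]
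In particular $1/2\le z_u\le2$.

Let $\nu$ be $x$ conditioned on $V(G)\sm\{u\}$, and write $d_\nu(G(u))=1-\omega$ and $d_\nu(G-u)=\beta$. Then $d_x(G-u)=(1-x_u)^r\beta$, so $\beta\le80\sqrt\eps$, and
\[d_x(G)=\theta(1-\omega)+d_x(G-u),\qquad\text{where }\theta=rx_u(1-x_u)^{r-1}.\]
As $(1-x_u)^r/2\le\theta\le M$, the required inequality will follow once we show that $\omega\ge4\beta$.

Suppose that $\omega<4\beta$, and put $s=r^2\sum_v\nu_v^2$. Since $r-1$ samples with a repetition do not form an edge of $G(u)$, Lemma \ref{lem:collision} gives $s\le21\omega\le84\beta\le1$. Call an edge $f$ of $G-u$ \emph{light} if $\nu(f)\le1/(4mr)$. For samples $X_1,\dots,X_r$ from $\nu$, the variable $r\sum_i\nu_{X_i}$ has second moment at most $s^2+r^3\sum_v\nu_v^3\le2s^{3/2}$. So the edges that are not light have density at most $32m^2s^{3/2}\le\beta/2$, and the light edges have density at least $\beta/2$.

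Let $k\le(1-\alpha)r$ be the number of vertices of $e_m$ that lie in another edge of $F$. Assign samples from $\nu$ to these $k$ vertices, and call the resulting tuple $Y$. Also assign samples to the vertices of $F$ outside $e_m\cup\{u_0\}$, and call this tuple $W$. Let $\mc E$ be the event that $W$ has a repeated entry, or that for some $j<m$ the samples assigned to $e_j\sm\{u_0\}$ do not form an edge of $G(u)$. Then
\[\Pr(\mc E)\le m\omega+m^2s/2\le48m^2\beta .\]
By Lemma \ref{lem:entropy}(i), with probability at least $\beta^{1-\alpha}/2$ the entries of $Y$ are distinct and lie in a light edge. Hence we can fix such a $Y$, lying in a light edge $f$, with $\Pr(\mc E\mid Y)\le96m^2\beta^\alpha\le1/2$. The probability that $W$ meets $f$ is at most $mr\,\nu(f)\le1/4$. So there is a choice of $W$ that avoids $f$ and for which $\mc E$ fails. Sending $u_0$ to $u$ and the remaining vertices of $e_m$ to $f\sm Y$ gives a copy of $F$ in $G$, which is a contradiction.

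This proves that $\pi_\lambda(F)\le M$. For the reverse inequality, note that stars are $F$-free, and that giving weight $1/r$ to the centre of a large star yields density approaching $M$.
\end{proof}

\section{An application to hypergraph Tur\'an problems}\label{sec:turan}

We first record the connection between lagrangians and extensions, which goes back to Sidorenko \cite{Si}. An $r$-graph is \emph{$H$-hom-free} if it admits no homomorphism from $H$. We use two standard facts (see \cite[Section 3]{K}). The Tur\'an density of a finite family is the supremum of $d_x(G)$ over all weighted $G$ that are hom-free of each member. Also, every $r$-graph with an edge has a subgraph with the same lagrangian in which all pairs are covered.

\begin{lemma}\label{lem:ext}
For every finite family $\mc F$ of $r$-graphs, $\pi(\{\Ext(F):F\in\mc F\})=\pi_\lambda(\mc F)$.
\end{lemma}

\begin{proof}
A homomorphism from $\Ext(F)$ is injective on $V(F)$, so an $F$-free $r$-graph is $\Ext(F)$-hom-free. If all pairs of $G$ are covered, then any copy of $F$ in $G$ extends to a homomorphism from $\Ext(F)$. The lemma now follows from the two facts above.
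\end{proof}

\noindent{\bf Proof of Corollary \ref{cor:main}}\
By Lemma \ref{lem:ext} and Theorem \ref{th:main}, it suffices to prove each statement with $\Lambda$ in place of the Tur\'an density. In (i), a family that avoids $F$ also avoids $F'$.

For (ii), put $c=n_{[m]}(F)$. If $|J|=c+1$ then $\{J\}$ avoids $F$, and taking all $z_v=1$ gives $\Lambda(F)\ge e^{-c-1}$. On the other hand, if $c\ge T$ in Lemma \ref{lem:bounded}, then $(A,\dots,A)$ fits $F$ for every $A\sub J$. So $\mc G$ is empty and $\Lambda(F)\le\eps$.

In (iii) we have just seen that $\Lambda(F)\ge1/e$. Once $n_S(F)$ and $n_{[m]\sm S}(F)$ are at least $T$, the family $\mc G$ of Lemma \ref{lem:bounded} is intersecting, since from disjoint members $A,B$ we could form a sequence that fits $F$ by using $A$ on $S$ and $B$ elsewhere. Then $\Lambda(F)\le1/e+\eps$ by Lemma \ref{lem:int}. \qed

For the rest of this section we fix $r$ and $F$ as in Theorem \ref{th:star}, and a vertex $w_0\in e_m$ of degree one. Implied constants may depend on $F$. We now know that $\pi(\Ext(F))=M$. Each $S(A,B)$ is $\Ext(F)$-free: the vertices of $F$ in a copy could include at most one vertex of $A$, and this vertex would have to lie in every edge of $F$. Also $s^r(n)\le Mn^r/r!$ and $s^r(n)=(M-o(1))n^r/r!$.

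Given an $r$-graph $H$ and a partition $(A,B)$ of its vertices, we call the edges of $H\sm S(A,B)$ \emph{bad} and the members of $S(A,B)\sm H$ \emph{missing}. Let $\bad(H)$ be the least number of bad edges over all partitions.

\subsection{Stability}

We start by showing that the construction cannot be improved by small changes.

\begin{lemma}\label{lem:local}
There is $0<\eps_0<M$ such that the following holds for large $n$. If $H$ is an $\Ext(F)$-free $r$-graph on $n$ vertices with minimum degree at least $(M-\eps_0)n^{r-1}/(r-1)!$ and $\bad(H)\le\eps_0n^r$, then $|H|\le s^r(n)-\bad(H)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eps_0\to0$ and $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Take a partition $(A,B)$ with $o(n^r)$ bad edges. As $|H|\ge(M-o(1))n^r/r!$, we have $|A|=(1/r+o(1))n$, and only $o(n^r)$ sets are missing.

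Call a pair \emph{rich} if it lies in at least $n^{r-5/2}$ edges. All but $o(n^2)$ of the pairs not inside $A$ are rich. A rich pair lies in an edge that otherwise avoids any given bounded set. So a copy of $F$ extends greedily to a copy of $\Ext(F)$ if all pairs uncovered in $F$ are rich. The same holds if there is one exceptional pair, provided that it lies in an edge meeting the copy only in that pair.

For a vertex $v$, let $d_i(v)$ count the edges through $v$ having exactly $i$ other vertices in $A$. We claim that, uniformly in $v$,
\begin{equation}\label{eq:types}
\sum_{i\ge2}d_i(v)=o(n^{r-1})\qquad\text{and}\qquad\min(d_0(v),d_1(v))=o(n^{r-1}).
\end{equation}
Suppose that the first statement fails at $v$. Choose a random edge $f$ counted by this sum, and two random vertices $a,a'$ of $(f\cap A)\sm\{v\}$. Each pair is chosen with probability $O(n^{-2})$. Send $u_0$ to $a$, $w_0$ to $a'$, and the other vertices of $F$ to uniformly random vertices of $B$. With probability $1-o(1)$ we obtain a copy of $F$ that meets $f$ only in $\{a,a'\}$, in which all other pairs are rich. This is a contradiction.

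Suppose that the second statement fails at $v$, and let $N$ be the set of vertices forming a rich pair with $v$. Only $o(n^{r-1})$ edges through $v$ have another vertex outside $N$. Hence $N\cap A$ and $N\cap B$ have size $\Omega(n)$, and $H(v)$ has $\Omega(n^{r-1})$ edges inside $N\cap B$. Send $w_0$ to $v$, and $e_m\sm\{w_0\}$ to a random such edge in a random order. Send $u_0$ to a random vertex of $N\cap A$, and the remaining vertices to random vertices of $N\cap B$. The images of $V(F)\sm\{w_0\}$ take each value with probability at most a constant times that under the uniform distribution on $A\times B\times\dots\times B$. So with probability $1-o(1)$ we obtain a copy of $F$ with all pairs rich, which is again a contradiction. This proves (\ref{eq:types}).

The largest possible values of $d_0(v)$ and $d_1(v)$ are both $(M+o(1))n^{r-1}/(r-1)!$. By (\ref{eq:types}) and the minimum degree condition, every vertex attains one of them up to $o(n^{r-1})$. Let $A'=\{v:d_0(v)>d_1(v)\}$, and let $B'$ be its complement. Each vertex of $A\triangle A'$ lies in $\Omega(n^{r-1})$ bad edges, so $|A\triangle A'|=o(n)$. From now on we use the partition $(A',B')$. There are still $o(n^r)$ bad edges, and now every vertex lies in only $o(n^{r-1})$ missing sets. In particular, each vertex forms a rich pair with almost all of $B'$, and each vertex of $B'$ does so with almost all of $A'$.

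No edge $f$ contains two vertices $a,a'$ of $A'$, as otherwise the first random embedding above succeeds with these fixed $f,a,a'$. So all bad edges lie inside $B'$. Suppose that there are $b>0$ bad edges and $b'$ missing sets, and put
\[\beta=\frac{r!\,b}{|B'|^r},\qquad\omega=\frac{(r-1)!\,b'}{|A'||B'|^{r-1}} .\]
Let $k\le(1-\alpha)r$ be the number of vertices of $e_m$ lying in another edge of $F$. Assign to them a tuple $Y\in(B')^k$. Send $u_0$ to a random vertex of $A'$, and the other vertices outside $e_m$ to random vertices of $B'$.

Suppose that $Y$ lists distinct vertices of a bad edge $f$, and send the rest of $e_m$ to $f\sm Y$. With probability $1-o(1)$ the resulting map is injective and all pairs not inside $e_m$ are rich. As $H$ is $\Ext(F)$-free, with probability at least $1/2$ some $e_j$ with $j<m$ is sent to a missing set. Now let $Y$ be uniformly random. Each $e_j$ with $j<m$ is then sent to a missing set with probability $\omega$, so Lemma \ref{lem:entropy}(i) gives $\beta^{1-\alpha}/2\le m\omega$. Since $\beta=o(1)$, it follows that $b'\ge2b$. This inequality is trivial if $b=0$. Therefore $|H|\le s^r(n)-b'+b\le s^r(n)-\bad(H)$, contrary to the choice of $H$.
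\end{proof}

To \emph{clean} an $r$-graph, we repeatedly delete a vertex of degree less than $(M-\eps_0)i^{r-1}/(r-1)!$, where $i$ is the current number of vertices, until there is no such vertex.

\begin{lemma}\label{lem:clean}
Let $0<\delta\le\eps_0/6$ and let $n$ be large. If $H$ is $\Ext(F)$-free with $n$ vertices and at least $(M-\delta)n^r/r!$ edges, then cleaning deletes at most $3\delta n/\eps_0$ vertices.
\end{lemma}

\begin{proof}
Otherwise, stop after $\lceil3\delta n/\eps_0\rceil$ deletions, with $n'$ vertices left. The number of remaining edges is at least
\[\frac{(M-\delta)n^r-(M-\eps_0)(n^r-n'^r)}{r!}-O(n^{r-1})\ge\frac{Mn'^r+2\delta n^r}{r!}-O(n^{r-1}).\]
This contradicts $\pi(\Ext(F))=M$.
\end{proof}

We now pass from local to global stability by symmetrization, following the approach of Pikhurko \cite{Pi} as developed in \cite{NY,LMR}. We use the following consequence of the Hypergraph Removal Lemma \cite{RS} (see \cite[Section 4.1]{HK}): for any fixed $r$-graph $L$, an $L$-free $r$-graph on $n$ vertices can be made $L$-hom-free by deleting $o(n^r)$ edges.

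\begin{theorem}\label{th:stab}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$, every $\Ext(F)$-free $r$-graph $H$ on $n$ vertices with at least $(M-\delta)n^r/r!$ edges has $\bad(H)\le\eps n^r$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le\eps_0/4$, and that $\delta$ is small in terms of $\eps$, $\eps_0$ and $r$. First suppose in addition that $\bad(H)\le\eps_0n^r/2$. By Lemma \ref{lem:clean}, cleaning $H$ gives an $r$-graph $H'$ on $n'\ge(1-\xi)n$ vertices, where $\xi=3\delta/\eps_0$. Lemma \ref{lem:local} applies to $H'$, so
\[\bad(H)\le\bad(H')+\xi n^r\le s^r(n')-|H'|+\xi n^r\le(\delta+2\xi)n^r\le\eps n^r .\]

For the general case, by the removal lemma it suffices to consider an $\Ext(F)$-hom-free $H$. Call two vertices \emph{twins} if they have the same link; such a pair is never covered. Suppose that $u,v$ is an uncovered pair that are not twins. Name them so that $u$ has the larger degree or, if the degrees are equal, a twin class at least as large as that of $v$. Replace the link of $v$ by the link of $u$. The new $r$-graph has a homomorphism to the old one, so it is $\Ext(F)$-hom-free. Either the number of edges increases, or it is unchanged and the sum of the squares of the sizes of the twin classes increases.

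Repeating this step, we obtain a finite sequence $H=H_0,\dots,H_\ell$ in which $H_\ell$ is a blow-up of an $r$-graph $G$ with all pairs covered. Then $G$ is $F$-free. If $x$ gives the proportions of the twin classes, then $d_x(G)\ge M-\delta\ge1/e$. By Theorem \ref{th:star}, some vertex $u$ has $d_x(G-u)\le\delta$. Taking $A$ to be its class shows that $\bad(H_\ell)\le\eps n^r$.

Each step changes at most $2n^{r-1}$ edges. So if $\bad(H_{i+1})\le\eps n^r$ then $\bad(H_i)\le\eps_0n^r/2$, and the first paragraph improves this to $\bad(H_i)\le\eps n^r$. The theorem follows by downward induction on $i$.
\end{proof}

\subsection{Proof of Theorem \ref{th:exact}}

Let $n$ be large, and let $H$ be an $\Ext(F)$-free $r$-graph on $n$ vertices with $|H|\ge s^r(n)$. Clean $H$ to obtain $H'$, on $n'$ vertices. By Lemma \ref{lem:clean} we have $n'\ge n/2$. Adding a vertex to the part $A$ of an optimal $S(A,B)$ shows that
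\[s^r(i)-s^r(i-1)\ge(M-o(1))\,i^{r-1}/(r-1)! .\]
So each deletion removes fewer than $s^r(i)-s^r(i-1)$ edges, and $|H'|\ge s^r(n')+(n-n')$. Theorem \ref{th:stab} gives $\bad(H')\le\eps_0n'^r$, and then Lemma \ref{lem:local} gives $|H'|\le s^r(n')-\bad(H')$. It follows that $n'=n$, $\bad(H)=0$ and $|H|=s^r(n)$. Thus $H=S(A,B)$ for some partition $(A,B)$. \qed

\section{Concluding remarks and open problems}\label{sec:remarks}

Looseness cannot be omitted from either of our theorems. For even $r$, let $F$ consist of the three pairwise unions of three disjoint sets of size $r/2$. All pairs are covered, so $\Ext(F)=F$, and Frankl \cite{Fr} showed that $\pi(F)=1/2$. However, the proof of Corollary \ref{cor:main}(iii) gives $\Lambda(F)\to1/e$. The extremal examples here are defined by a parity condition, which no junta detects. It would be interesting to find a version of Theorem \ref{th:main} that takes such conditions into account, as this would apply to Tur\'an densities of hypergraphs other than extensions.

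The constant $\kappa$ in Theorem \ref{th:exact} must grow with $m$. Fix $\kappa$, and let $F$ be a sunflower with $m-1$ petals and a kernel of size $\kappa$, together with one disjoint edge. If $|J|=m-1$, then the family $\mc G$ of subsets of $J$ with more than $\kappa$ points avoids $F$, since each set in a sequence that fits $F$ would need a point of its own. Taking all $z_v=m^{-2/3}$ gives $\Phi_{\mc G}(z)\to1$ as $m\to\infty$, so stars are far from optimal. We do not know the correct dependence of $\kappa$ on $m$, and our bounds on $\kappa$ and $r_0$ are of tower type.

The main problem that remains is to remove the error term from Theorem \ref{th:main}. Our exact argument uses the fact that a copy of $F$ can be built with only one edge outside the star. We expect that this is not essential.

\begin{conjecture}
For every $m\ge2$ and $\alpha>0$ there are $\kappa$ and $r_0$ such that the following holds for $r\ge r_0$. If $F$ is an $\alpha$-loose $r$-graph with $m$ edges, $n_{[m]}(F)=0$, and $n_S(F),n_{[m]\sm S}(F)\ge\kappa$ for some $\es\ne S\subsetneq[m]$, then $\pi(\Ext(F))=(1-1/r)^{r-1}$.
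\end{conjecture}

More generally, we ask whether the supremum defining $\Lambda(F)$ is always attained on a finite ground set.

\end{document}
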